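\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\halt}{\mathtt{halt}}

\begin{document}

\title[Discrete pulse-coupled oscillators on lattices]{Hardness of synchronization of discrete\\ pulse-coupled oscillators on square lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two basic questions about a network of coupled oscillators are which initial states synchronize and how long this takes. We study them for the $\kappa$-color firefly cellular automata (FCA) on square lattices. Lyu conjectured that all initial configurations on a finite square lattice synchronize exactly when $\kappa=4$. We disprove this with an orbit of period six on the $6\times6$ grid, and show that no value of $\kappa$ has the conjectured property. We then show that four is the number of colors at which synchronization becomes intractable. For $\kappa=3$, a configuration on any finite connected graph synchronizes in quadratic time or never. For every $\kappa\ge4$ and every sufficiently large fixed dimension $d$, deciding synchronization on finite cubes in $\Z^d$ is PSPACE-complete, and there are boxes on which synchronization can take time exponential in the volume. Lastly, we show that the conjectured local periodicity of FCA from uniformly random colorings fails on strips for $\kappa=5$.
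\end{abstract}

\maketitle

\section{Introduction}

Fireflies, pacemaker cells and wireless sensors coordinate their rhythms by exchanging brief pulses \cite{MS}. Each unit reacts only to its neighbors, and the reaction is designed so that two units in isolation fall into step. Whether a large network does the same depends on its geometry and on its initial state. One would like a necessary and sufficient condition for synchronization, and a bound on the time it takes.

Finite-state models are a natural place to look for such results, and for some of them the answer is known on every graph. For the 3-color cyclic cellular automaton and the 3-color Greenberg--Hastings model, Gravner, Lyu and Sivakoff \cite{GLS} showed that the outcome is decided by the winding numbers of the initial coloring around cycles. In this work we consider a finite-state model of inhibitory pulse coupling. We prove that from four colors on, it admits no polynomial bound on the synchronization time, and no efficiently checkable criterion unless $\mathrm{P}=\mathrm{PSPACE}$. This holds even when the network is a box in a square lattice of fixed dimension.

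\subsection{The firefly cellular automata}

Fix $\kappa\ge3$ and let $b(\kappa)=\lfloor(\kappa-1)/2\rfloor$. The $\kappa$-color FCA on a graph $G=(V,E)$, introduced by Lyu \cite{Lyu15}, evolves a coloring $X_t:V\to\Z_\kappa=\{0,\dots,\kappa-1\}$ by
\[
X_{t+1}(v)=\begin{cases}
X_t(v)&\text{if $X_t(v)>b(\kappa)$ and $X_t(u)=b(\kappa)$ for some $u\sim v$,}\\
X_t(v)+1 \pmod\kappa&\text{otherwise.}
\end{cases}
\]
A vertex of color $b(\kappa)$ \emph{blinks}, and a vertex that keeps its color is \emph{pulled}. The coloring $X_0$ \emph{synchronizes} if $X_t$ is constant for some $t$, and hence for all later $t$.

Finite paths always synchronize, in linear time \cite{Lyu15}, and on $\Z$ a uniformly random coloring clusters \cite{LS}. For $\kappa\le6$, all colorings of a finite tree synchronize if and only if its maximum degree is less than $\kappa$, and the time needed is then at most quadratic in the diameter. For $\kappa\ge7$ this degree condition is no longer sufficient \cite{Lyu15,Lyu24}. On general graphs, the outcome has been predicted empirically by machine learning \cite{Bassi}.

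\subsection{FCA on lattices: the 4-color conjecture}

In simulations on square lattices, persistent spirals form for $\kappa\neq4$, while for $\kappa=4$ the system appears to synchronize in every dimension. This led to two conjectures in \cite{Lyu24}, the first stated in the abstract and the second as Conjecture 1.1.
\begin{description}
\item[(A)] All $\kappa$-colorings of finite square lattices synchronize if and only if $\kappa=4$.
\item[(B)] Started from the uniform product measure on $\Z^d$, $d\ge2$, the FCA clusters if $\kappa=4$, and satisfies $\mathbb P(X_t(x)=X_{t+\kappa+1}(x))\to1$ for every site $x$ if $\kappa\ne4$.
\end{description}
Conjecture (A) would make the 4-color FCA a self-stabilizing clock synchronization algorithm for grids, with two bits of memory per node.

\subsection{Statement of main results}

A \emph{box} is an induced subgraph $[n_1]\times\dots\times[n_d]$ of $\Z^d$, where $[n]=\{1,\dots,n\}$, $d\ge2$ and all $n_j\ge2$. Our first result settles Conjecture (A): the ``only if'' part is true and the ``if'' part is false.

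\begin{theorem}[No number of colors synchronizes the square lattice]\label{thm:nonsync}
${}$
\begin{description}
\item[(i)] For $\kappa=4$, the grid $[6]^2$ has a non-synchronizing coloring of period $6$. Every box $B$ with $n_1,n_2\ge26$ has at least $3^{|B|/961}$ such colorings.
\item[(ii)] For $\kappa\neq4$, every box has a non-synchronizing coloring of period $\kappa+1$.
\end{description}
\end{theorem}

It is then natural to ask which colorings of a box do synchronize, and how fast. For a finite connected graph $G$, let
\[
N^*_G(\kappa):=\max_{X_0\text{ synchronizes}}\ \min\{t\ge0 : X_t\text{ is constant}\}.
\]
Counting colorings gives $N_G^*(\kappa)\le\kappa^{|V|}$. Our main result locates a transition between three and four colors, beyond which this bound has the right exponential order.

\begin{theorem}[Complexity of synchronization]\label{thm:main}
${}$
\begin{description}
\item[(i)] Every connected graph $G$ on $n$ vertices satisfies $N^*_G(3)\le(n+1)(3n+2)$. In particular, synchronization is decidable in polynomial time for $\kappa=3$.
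\end{description}
For each $\kappa\ge4$ there is $d_0(\kappa)$ such that the following hold for every fixed $d\ge d_0(\kappa)$.
\begin{description}
\item[(ii)] Given $n$ and a $\kappa$-coloring of $[n]^d$, it is PSPACE-complete to decide whether the coloring synchronizes.
\item[(iii)] Every $d$-dimensional box $B$ with $n_1=n$ satisfies $N^*_B(\kappa)\ge2^n$ and has a limit cycle of length at least $2^n$. In particular, $N_B^*(\kappa)=2^{\Theta(|B|)}$ for $B=[n]\times[2]^{d-1}$.
\end{description}
\end{theorem}

By \textbf{(ii)}, unless $\mathrm{NP}=\mathrm{PSPACE}$, neither synchronization nor its failure has certificates that can be checked in polynomial time. This excludes any criterion like that of \cite{GLS}, where a single winding cycle certifies failure.

Simulating Boolean circuits is a standard route to hardness for automata networks (see \cite{GMST,RT}), but three obstacles arise here. The edges are undirected, so every gate disturbs its inputs. The graph is prescribed, so the whole machine has to be written in the initial coloring. Finally, the machine has to resist synchronization for an exponentially long time and then synchronize completely, along with all unused vertices. We store bits in the timing of blinks, and use the feedback from a gate to reset its inputs. The unused vertices are kept from blinking by constant pulling, as in the star example of \cite{Lyu15}. The pulls come from the clocks of the machine itself, so that stopping the clocks leaves the entire box within a half-circle of colors.

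We do not resolve Conjecture (B). Our last result shows that its second half becomes false when all but one of the directions are truncated, at any large width.

\begin{theorem}[Failure of local periodicity on strips]\label{thm:strip}
Let $\kappa=5$, $d\ge2$ and $L\ge5$, and draw $X_0$ from the uniform product measure on $\Z\times[L]^{d-1}$. Then $\inf_{t\ge0}\mathbb P(X_t(x)\ne X_{t+6}(x))>0$ for some site $x$.
\end{theorem}

Theorems \ref{thm:nonsync} and \ref{thm:strip} include the planar case. In contrast, the dimension $d_0(\kappa)$ given by our proof is very large, and we do not know whether Theorem \ref{thm:main} \textbf{(ii)} and \textbf{(iii)} hold for $d=2$.

\subsection{Organization}

Section \ref{sec:prelim} collects three elementary lemmas. Theorems \ref{thm:nonsync} and \ref{thm:strip} are proved in Section \ref{sec:orbits}, and Theorem \ref{thm:main} for $\kappa=3$ in Section \ref{sec:three}. Section \ref{sec:conditional} reduces the case $\kappa\ge4$ to a simulation lemma and an embedding lemma, which are proved in Sections \ref{sec:simulation} and \ref{sec:embedding}.

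\subsection{Notations}

Intervals $[a,b]$ consist of integers. Throughout, we write
\[
m=\lfloor\kappa/2\rfloor,\qquad r=\lceil\kappa/2\rceil,\qquad Y_t(v)=X_t(v)-b(\kappa)\pmod\kappa,
\]
and call $Y_t(v)$ the \emph{phase} of $v$. A vertex blinks at phase $0$, and it can be pulled exactly when its phase lies in $[1,m]$.

\section{Preliminary lemmas}\label{sec:prelim}

\subsection{Quiet times and the counting rule}

A time is \emph{quiet} for $v$ if no neighbor of $v$ blinks then. While its phase is in $[1,m]$, a vertex advances only at quiet times. We say $v$ is \emph{released} at time $t$ if $Y_t(v)=m$ and $t$ is quiet for $v$. It then advances freely and blinks at time $t+r$. The dynamics is therefore described by the following \emph{counting rule}:
\begin{quote}
After each blink, a vertex is released at its $m$th quiet time, and its next blink comes $r$ steps after the release.
\end{quote}

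\begin{lemma}[Schedules]\label{lem:schedule}
For each $v\in V$ let $A_v\subset\Z$ be unbounded above and below. Suppose that for any consecutive elements $s<s'$ of $A_v$, the number $s'-r$ is the $m$th integer after $s$ outside $\bigcup_{u\sim v}A_u$. Then there is an FCA trajectory in which each $v$ blinks exactly at the times in $A_v$.
\end{lemma}

\begin{proof}
Set $Y_s(v)=0$. For $s<t\le s'-r$, let $Y_t(v)-1$ be the number of integers in $[s+1,t-1]$ outside $\bigcup_{u\sim v}A_u$. For $s'-r<t<s'$, set $Y_t(v)=\kappa-(s'-t)$. These phases obey the transition rule.
\end{proof}

\subsection{The width lemma}

A coloring of a finite connected graph synchronizes if its colors lie in an arc of $\Z_\kappa$ of length less than $\kappa/2$ \cite[Lem.~2.2]{Lyu15}. We use this for the arc $[1,m]$, which has length $m-1$.

\begin{lemma}[Width lemma, \cite{Lyu15}]\label{lem:width}
If all phases on a finite connected graph lie in $[1,m]$ at some time, then the trajectory synchronizes.
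\end{lemma}

\subsection{The folding lemma}

Let $G$ and $H$ be connected graphs. A \emph{fold} is a map $\varphi:V(G)\to V(H)$ that sends the closed neighborhood of every $v$ onto the closed neighborhood of $\varphi(v)$. The next lemma is a variant of the covering argument for anonymous networks \cite{Angluin}.

\begin{lemma}[Folding lemma]\label{lem:fold}
${}$
\begin{description}
\item[(i)] If $\varphi$ is a fold and $(X_t)$ is a trajectory on $H$, then $\varphi$ is onto and $(X_t\circ\varphi)$ is a trajectory on $G$.
\item[(ii)] The path $[N]$ folds onto the path $[n]$ whenever $n\ge2$ and $N>(n-1)^2$.
\end{description}
\end{lemma}

\begin{proof}
The image of $\varphi$ is closed under taking neighbors, so $\varphi$ is onto. A non-blinking vertex $v$ has a blinking neighbor if and only if $\varphi(v)$ does. This gives \textbf{(i)}. For \textbf{(ii)}, write $N-1=k(n-1)+j$ with $0\le j\le n-2$, so that $j\le k-1$. Walk back and forth across $[n]$ a total of $k$ times, pausing for one step at $j$ of the $k-1$ turns. This walk is a fold.
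\end{proof}

Coordinate projections of boxes are folds, and so are compositions and Cartesian products of folds.

\section{Proofs of Theorems \ref{thm:nonsync} and \ref{thm:strip}}\label{sec:orbits}

\subsection{Non-synchronizing orbits on boxes}

Call a labeling $\ell:V\to\Z_3$ \emph{supported} if every vertex $v$ has a neighbor labeled $\ell(v)$ and a neighbor labeled $\ell(v)+1$.

\begin{prop}\label{prop:six}
On a bipartite graph, each supported labeling gives a $4$-coloring of period $6$ that does not synchronize. Distinct labelings give distinct colorings.
\end{prop}

\begin{proof}
Define $T(v)\in\Z_6$ by requiring that $T(v)\equiv\ell(v)\pmod3$, and that $T$ is even on one side of the bipartition and odd on the other. Schedule $v$ to blink at the times congruent to $T(v)$. The differences $T(u)-T(v)$ for $u\sim v$ are odd, and they include $1$ and $3$. So the first two quiet times come $2$ and $4$ steps after a blink. Since $m=r=2$, Lemma \ref{lem:schedule} applies. Neighbors never blink together, and the blinking times determine $\ell$.
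\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:nonsync}}]
The labeling of $[6]^2$ on the left below is supported. It is invariant under a quarter turn, so only nine entries need to be checked. The resulting 4-coloring is on the right.
\[
\ell=\begin{pmatrix}
0&0&0&2&1&0\\
1&1&1&2&1&0\\
2&2&0&0&1&0\\
0&1&0&0&2&2\\
0&1&2&1&1&1\\
0&1&2&0&0&0
\end{pmatrix},
\qquad
X_0=\begin{pmatrix}
1&3&1&2&2&3\\
0&2&0&3&0&1\\
3&2&1&3&2&3\\
3&2&3&1&2&3\\
1&0&3&0&2&0\\
3&2&2&1&3&1
\end{pmatrix}.
\]
Supported labelings pull back under folds. By Lemma \ref{lem:fold} \textbf{(ii)}, every rectangle with side lengths in $\{6\}\cup[26,31]$ therefore has one. A box with $n_1,n_2\ge26$ can be partitioned into such two-dimensional rectangles, each with at most $961$ vertices. Label the rectangles separately, adding an arbitrary constant in $\Z_3$ on each. The result is supported, so Proposition \ref{prop:six} gives \textbf{(i)}.

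For \textbf{(ii)}, note that $4\le\kappa+1\le4(r-1)$ for all $\kappa\ge3$ except $\kappa=4$. Choose $g_1,\dots,g_4\in[1,r-1]$ with sum $\kappa+1$. Schedule the vertices of a 4-cycle with period $\kappa+1$, so that successive vertices blink $g_1,\dots,g_4$ steps apart. After a vertex blinks, one neighbor blinks $g_i\le m$ steps later and the other $\kappa+1-g_{i-1}\ge m+2$ steps later. The $m$th quiet time thus comes after $m+1$ steps, and Lemma \ref{lem:schedule} applies. This orbit does not synchronize, and every box folds onto the 4-cycle $[2]^2$.
\end{proof}

\subsection{A stable periodic object on strips}

Following the method of \cite{FGG}, we exhibit a finite pattern whose interior is unaffected by its surroundings.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:strip}}]
Here $m=2$ and $r=3$. Consider the following array on $[11]\times[3]$:
\[
\begin{matrix}
5&0&2&3&3&1&3&5&4&3&2\\
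5&0&2&4&5&*&2&1&5&3&2\\
5&0&1&2&0&4&0&0&5&3&2
\end{matrix}
\]
Schedule each numbered vertex at the times congruent to its entry modulo $6$, and the vertex $*$ at the multiples of $9$. After a numbered vertex blinks, exactly one of the next two times is quiet, and the third is quiet. This is read off from the array, and holds whether or not $*$ blinks at any given multiple of $3$. The quiet times of $*$ are the multiples of $3$, so it is released $6$ steps after each blink. By Lemma \ref{lem:schedule} the schedule is a trajectory. The phases of $*$ repeat the sequence $0,1,1,1,2,2,2,3,4$, so $Y_t(*)\ne Y_{t+6}(*)$ for all $t$.

Pull this trajectory back along a fold from $[11]\times[L]^{d-1}$ that preserves the first coordinate. With positive probability, $X_0$ agrees with the resulting coloring on that box. We claim that on this event the nine inner cross-sections follow the schedule forever, while each blink in the two outer cross-sections is on time or one step late.

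We use induction on time. Measure time so that an outer cross-section is scheduled at $0$ and the adjacent inner one at $1$, modulo $6$. An outer vertex blinks at time $0$ or $1$, and time $1$ is not quiet for it. During $[2,4]$ only its single neighbor outside the box can blink, and that neighbor blinks at most once. So the vertex is released at time $3$ or $4$, and blinks next at time $6$ or $7$. The adjacent inner vertices can be pulled only during $[2,4]$, when no outer vertex blinks. This proves the claim, and we take $x$ to be a preimage of $*$.
\end{proof}

\section{Proof of Theorem \ref{thm:main} for $\kappa=3$}\label{sec:three}

We adapt the height function argument of \cite{GLS}. It applies to the vertices that have already blinked.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main} (i)}]
Fix a synchronizing trajectory. Let $L_t$ be the set of vertices that blink before time $t$, and let $p_t(u)\in\{0,1\}$ indicate that $u$ is pulled at time $t$. If $u$ blinks at time $s$, then no neighbor has phase $2$ at time $s+1$, so $u$ is released by time $s+2$. Hence a vertex of $L_t$ that is pulled at time $t$ blinked at time $t-1$, and has no neighbor of phase $2$ at time $t$.

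For $u\sim v$, let $\omega_t(u,v)\in\{-1,0,1\}$ be congruent to $Y_t(v)-Y_t(u)$ modulo $3$. If $u,v\in L_t$, then
\begin{equation}\label{eq:omega}
\omega_{t+1}(u,v)=\omega_t(u,v)+p_t(u)-p_t(v),
\end{equation}
because the two sides are congruent and, by the previous paragraph, the right side lies in $\{-1,0,1\}$. So the sum of $\omega_t$ around a cycle in $L_s$ is constant for $t\ge s$. It is zero, since the trajectory synchronizes.

Divide the first $(n+1)(3n+2)$ times into $n+1$ intervals of equal length. In one of them, say $[s,s+3n+1]$, no vertex blinks for the first time. On each component of $L_s$ we can write $\omega_s(u,v)=h_s(u)-h_s(v)$ with $h_s$ integer-valued. By \eqref{eq:omega}, this relation persists if we put $h_{t+1}=h_t+p_t$.

During our interval, a vertex of $L_s$ can be pulled only by a neighbor in $L_s$ whose height is larger by one. Thus the vertices of maximal height in a component are not pulled. They blink every three steps, and each time they raise all their lower neighbors in the component to the maximal height. From time $s+3n-3$ to the end of the interval, $h_t$ is therefore constant on each component and no vertex of $L_s$ is pulled. The vertices outside $L_s$ do not blink in the interval, so they have phase $1$ throughout $[s,s+3n]$. It follows that $X_{s+3n-3}=X_{s+3n}$. A periodic coloring that synchronizes is already constant, which gives the bound.
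\end{proof}

\section{Conditional proof of Theorem \ref{thm:main} for $\kappa\ge4$}\label{sec:conditional}

We first build the machine on a convenient graph and then move it into a box. A \emph{chain of width $K$ and length $n$} is a graph whose vertex set is partitioned into \emph{layers} $V_1,\dots,V_n$ of size at most $K$, subject to two conditions.
\begin{description}
\item[(C1)] The edges between different layers join consecutive layers and form a matching. Their endpoints are called \emph{ports}, and all other vertices are \emph{inner}.
\item[(C2)] Two ports in the same layer are never adjacent.
\end{description}
A trajectory on a chain has \emph{lifetime} $\tau\le\infty$ if every layer contains a blinking inner vertex at each time $t<\tau$ and, when $\tau$ is finite, all phases at time $\tau$ lie in $[1,m]$.

The machine will simulate a one-dimensional cellular automaton, given by a finite alphabet $\Sigma$ and a rule $f:\Sigma^3\to\Sigma\cup\{\halt\}$. A word $w_0\in\Sigma^n$, $n\ge2$, evolves by
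\[
w_{k+1}(i)=f\big(w_k(i-1),w_k(i),w_k(i+1)\big),\qquad w_k(0):=w_k(1),\quad w_k(n+1):=w_k(n).
\]
We say $w_0$ has \emph{running time} $k^*\le\infty$ if $w_k\in\Sigma^n$ for all $k<k^*$ and, when $k^*$ is finite, every letter of $w_{k^*}$ is $\halt$. Thus we consider only words whose cells halt simultaneously or not at all.

\begin{lemma}[Simulation on a chain]\label{lem:simulation}
Fix $\kappa\ge4$ and $(\Sigma,f)$. There are constants $K$ and $P>2r$ such that every word $w_0\in\Sigma^n$ with running time $k^*$ gives a trajectory of lifetime $k^*P-2r$ on a chain of width $K$ and length $n$. For $k<k^*$, the coloring at time $kP$ determines $w_k$. The chain and its initial coloring are computable from $w_0$ in polynomial time.
\end{lemma}

\begin{lemma}[Embedding in a box]\label{lem:embedding}
For each $K$ there is $d_0$ with the following property. Fix $d\ge d_0$, and let $B$ be a $d$-dimensional box with $n_1=n$. Every trajectory of lifetime $\tau$ on a chain of width $K$ and length $n$ gives a trajectory $(X_t)$ on $B$ such that:
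\begin{description}
\item[(i)] $X_0$ synchronizes if and only if $\tau<\infty$;
\item[(ii)] for $t<\tau$, the coloring $X_t$ is not constant and determines the coloring of the chain at time $t$.
\end{description}
Moreover, $X_0$ is computable from the chain and its initial coloring in time polynomial in $|B|$.
\end{lemma}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main} (ii) and (iii)}]
We use two classical facts. First, there is a deterministic one-tape Turing machine that never leaves its input cells, whose ends are marked, and that accepts a PSPACE-complete language \cite[Problem AL3]{GJ}. Second, the firing squad problem has a solution \cite{Waksman}. That is, there is a finite-state nearest-neighbor rule that, started on a line of any length $n\ge2$ with marked ends, a general at the left end and all other cells quiescent, makes all cells enter a firing state for the first time simultaneously.

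Any Turing machine that stays on its input can be written as a rule $f$, with the tape symbol, the end markers and the state of the head stored in the letters. Upon acceptance, let the head walk to the left end and become the general of a firing squad whose firing state is $\halt$. Then every input has a running time, and it is finite exactly when the input is accepted. Applying Lemmas \ref{lem:simulation} and \ref{lem:embedding} to the first machine, with $B=[n]^d$, shows that synchronization is PSPACE-hard. The problem is in PSPACE because it suffices to run the FCA for $\kappa^{|B|}$ steps. This shows \textbf{(ii)}.

For \textbf{(iii)}, use a machine that repeatedly increments an $n$-digit binary counter, starting from zero. If it accepts on overflow, then $2^n\le k^*\le\tau<\infty$, so $N_B^*(\kappa)\ge2^n$. If it instead keeps counting modulo $2^n$, then at least $2^n$ distinct colorings of $B$ occur infinitely often, and they all lie on the limit cycle. We take $d_0(\kappa)$ to be the largest of the dimensions required by these three machines.
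\end{proof}

\section{Proof of Lemma \ref{lem:simulation}}\label{sec:simulation}

In this section $\kappa\ge4$, so $r\ge m\ge2$. Put
\[
D=3r+1,\qquad \theta=2D+4r^2,\qquad P=\theta+2r,\qquad W=\{-r\}\cup[r,r+m-2]\subset\Z_P.
\]
The interval $[kP,(k+1)P-1]$ is called \emph{round} $k$. We will prescribe all blinks and check that they obey the counting rule. Since a blink is determined by a release $r$ steps earlier, induction on time then shows that the prescribed blinks are the actual ones.

\subsection{Clocks}

Each layer contains \emph{clock vertices} $a_j$ and $c_j$ for $j\in\Z_P$, both of which are to blink at the times congruent to $j$. Every vertex $v$ other than the $c_j$ has a set of \emph{slots} $S(v)\subset\Z_P$, outside which it will never blink. We take $S(a_i)=\{i\}$. Within each layer, we declare
\begin{equation}\label{eq:clock}
v\sim c_j\quad\Longleftrightarrow\quad j\notin S(v)+W.
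\end{equation}
The times in $S(v)+W$ are called \emph{open} for $v$. While the clocks run, only open times can be quiet for $v$.

In particular, the quiet times of $a_i$ come $r,\dots,r+m-2$ and $P-r$ steps after its blink. By \eqref{eq:clock}, no neighbor of $c_j$ has a slot in $j-W$, while at any other time $t$ its neighbor $a_t$ blinks. So the quiet times of $c_j$ come $r$ and $P-r-m+2,\dots,P-r$ steps after its blink. In both cases the $m$th quiet time comes after $P-r$ steps. Hence the clocks obey the counting rule, regardless of which slots the other vertices use.

\subsection{Gates}

All remaining vertices are \emph{gates}. A gate has a \emph{base} $b\in[0,P-1]$, and it has \emph{value} $\varepsilon\in\{0,1\}$ in round $k$ if it blinks at time $kP+b+\varepsilon$. Each gate is joined by an edge to each of its \emph{inputs}, according to the following rules, with bases compared modulo $P$.
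\begin{description}
\item[(G1)] A NOT gate of base $b$ has one input, of base $b-r$. An OR gate of base $b$ has any number of inputs, all of base $b-r-1$.
\item[(G2)] Either the gates having $g$ as an input form a nonempty set of NOT gates, or there is just one of them and it is an OR gate. In the second case $g$ is called a \emph{feeder}, and it must be a NOT gate.
\end{description}
Feeders are \emph{special} if $m=2$. Every other gate is \emph{ordinary} and has slots $\{b,b+1\}$. The open times of an ordinary gate are then
\[
\text{the \emph{entry times} } b-r,\ b-r+1\qquad\text{and the \emph{window} } [b+r,\,b+r+m-1].
\]
A special gate has slots $b+\{0,1,2r+1,2r+2,4r+2\}$. Its open times are the two entry times and $b+\{r,r+1,r+2,3r+1,3r+2,5r+2\}$.

We prescribe that each gate has the Boolean value determined by its inputs. In addition, a special gate that feeds an OR gate of value $\varepsilon$ is to blink at $b+2r+2-\varepsilon$ and at $b+4r+2$.

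\begin{prop}[Local dynamics of a gate]\label{prop:gate}
Suppose a gate has phase $m$ at its first entry time and its neighbors blink as prescribed. Then it blinks as prescribed, and it has phase $m$ again $P$ steps later.
\end{prop}

\begin{proof}
A NOT gate is pulled at $b-r$ exactly when its input has value $0$. An OR gate is pulled at $b-r$ exactly when some input has value $1$. In either case, if the gate is pulled at $b-r$, then $b-r+1$ is quiet. So it is released at the correct entry time and takes the correct value.

Suppose the gate is ordinary. If it is an input to NOT gates, these blink together, at $b+r$ or at $b+r+1$. If it is a feeder, then $m\ge3$ and its OR gate blinks at $b+r+1$ or $b+r+2$. Thus exactly one time of the window is not quiet. The other $m-1$ bring the gate from phase $1$ to phase $m$, where the clocks hold it until the next entry time.

Suppose the gate is special, and let its OR gate $g$ have value $\varepsilon$. Then $g$ blinks at $b+r+1+\varepsilon$, so the first two quiet times are $b+r$ and $b+r+2-\varepsilon$. The gate therefore blinks at $b+2r+2-\varepsilon$. The quiet times $b+3r+1$ and $b+3r+2$ produce a blink at $b+4r+2$, and the quiet time $b+5r+2$ restores phase $2=m$.

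It remains to see that the two extra blinks do not affect the count for the neighboring gates. Both neighbors are ordinary, by \textbf{(G2)}. The first extra blink coincides with the blink of the NOT gates that have $g$ as their input, so it removes no further quiet time from the window of $g$. Apart from this, neither blink falls at an open time of either neighbor.
\end{proof}

We combine gates into two kinds of blocks. An \emph{AND block} negates each argument, takes the OR of the results and negates it. An \emph{OR block} negates each argument twice and takes the OR of the results. If the arguments have base $b$, then the output of either block has base $b+D$. Every block begins with NOT gates, so a gate may be an argument of several blocks without violating \textbf{(G2)}.

\subsection{The circuit in a layer}

Layer $i$ contains a \emph{receiver} $x_{\delta,s}$ for each $\delta\in\{-1,0,1\}$ and $s\in\Sigma$. This is a NOT gate of base $0$, which will have value $1$ in round $k$ exactly when $w_k(i+\delta)=s$. For each triple in $\Sigma^3$, add an AND block on the three corresponding receivers. An \emph{indicator} of a set $E\subset\Sigma\cup\{\halt\}$ is an OR block whose arguments are the outputs for the triples in $f^{-1}(E)$. Its output has base $2D$, and has value $1$ exactly when $w_{k+1}(i)\in E$. We attach two kinds of paths, each starting from its own indicator.

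\emph{Data paths.} For each $(\delta,s)$, take an indicator of $\{s,\halt\}$ followed by $4r+1$ NOT gates. The last two have bases $\theta$ and $P-r$, and are called a \emph{relay} and a \emph{sender}. The sender is the input of $x_{-\delta,s}$ in layer $i+\delta$. If $i+\delta\notin[n]$, it is instead the input of $x_{\delta,s}$ in layer $i$. Both the relay and the receiver are separated from the indicator by an even number of negations. So the receivers take the correct values in the next round, and if the cell halts, then all its relays have value $1$.

\emph{Stopping paths.} For each $j\in[0,r-1]$, take an indicator followed by $j$ one-argument OR blocks and then $4r-1-3j$ NOT gates. The last gate $z_j$ has base
\[
2D+jD+(4r-1-3j)r=\theta-r+j.
\]
Use the indicator of $\Sigma$ if $4r-1-3j$ is even, and that of $\{\halt\}$ otherwise. Then $z_j$ has value $0$ if the cell halts and value $1$ if it does not. The gate $z_j$ is exempt from \textbf{(G2)}. Instead we add \emph{stopping edges} from $z_j$ to $a_{\theta+j}$ and $c_{\theta+j}$, and from $z_1$ to every relay of the layer.

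The layers have bounded size. The only edges between layers join a sender to its receiver. A sender and a receiver in the same layer are adjacent only at the ends of the chain, and then neither is a port. So the graph is a chain, and the clock vertices are inner. Every feeder has base at most $2D+(r-1)D-r-1$. Hence the slots of a special gate are at most $2D+3r^2+r<\theta$, and its open times are at most $\theta$.

At time $0$, give the clock vertices the phases of their periodic motion (Lemma \ref{lem:schedule}). Give each receiver phase $-\varepsilon$, where $\varepsilon$ is its value for $w_0$. Give the senders phase $1$, as their window begins at time $0$. Give every other gate phase $m$, as its first nonnegative open time is its first entry time.

\subsection{Running and stopping}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:simulation}}]
We measure time from the beginning of the current round. First consider a round in which the cells do not halt. Only the effect of the stopping edges remains to be checked.

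The gate $z_j$ blinks at $\theta+j-r+1$, a time that is already not quiet for $a_{\theta+j}$ and $c_{\theta+j}$. Likewise, the blink of $z_1$ at $\theta-r+2$ is not at an open time of a relay. In the other direction, $a_{\theta+j}$ and $c_{\theta+j}$ blink at the first time in the window of $z_j$. The relays blink at $\theta$, which is not open for $z_1$, or at $\theta+1$, together with $a_{\theta+1}$. So each $z_j$ has exactly $m-1$ quiet times in its window, and Proposition \ref{prop:gate} holds for it as well. Thus all vertices blink as prescribed, and the phases of the receivers at time $kP$ encode $w_k$ for every $k<k^*$. This proves the lemma when $k^*=\infty$.

Now let $k^*<\infty$ and consider round $k^*-1$. In every layer, each $z_j$ has value $0$ and each relay has value $1$. The gates $z_j$ blink at times at least $\theta-r$, so they cannot affect any blink before time $\theta$. All blinks before $\theta$ are therefore as prescribed.

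We claim that no vertex is released during $[\theta-r,\theta-1]$. The only vertices due for release are those due to blink in $[\theta,\theta+r-1]$, namely the relays and the clock vertices $a_{\theta+j},c_{\theta+j}$ for $j\in[0,r-1]$. These two clock vertices are due for release at $\theta+j-r$, exactly when $z_j$ blinks, and the other clock vertices pull them at all later times before $\theta$. A relay is pulled at $\theta-r$ by its input, because the relay has value $1$. It is pulled at $\theta-r+1$ by $z_1$, and it has no further open time before $\theta$. This proves the claim.

A vertex has phase outside $[1,m]$ at time $\theta$ only if it was released during $[\theta-r,\theta-1]$. So all phases lie in $[1,m]$ at that time. At every earlier time a clock vertex blinks in each layer. The lifetime is therefore $(k^*-1)P+\theta=k^*P-2r$.
\end{proof}

\section{Proof of Lemma \ref{lem:embedding}}\label{sec:embedding}

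We will construct a graph $\Gamma$, depending only on $K$, and place copies of the chain in the Cartesian product $[n]\times\Gamma$. Each unused vertex over $i\in[n]$ will be adjacent to a copy of every inner vertex of layer $i$. The box will then fold onto $[n]\times\Gamma$.

\begin{prop}\label{prop:labels}
For each $K$ there is a finite graph $F$ such that every chain $H$ of width $K$ has a labeling $\lambda:V(H)\to V(F)$ with the following properties.
\begin{description}
\item[(i)] $\lambda$ maps each layer isomorphically onto an induced subgraph of $F$.
\item[(ii)] For $u\in V_i$ and $v\in V_{i+1}$, we have $\lambda(u)=\lambda(v)$ if and only if $u\sim v$.
\item[(iii)] If $v\in V_i$ is inner, then $\lambda(v)$ is adjacent to every vertex of $F$ outside $\lambda(V_i)$.
\end{description}
\end{prop}

\begin{proof}
Number the vertices in each layer by elements of $[K]$. If vertex $p$ of $V_i$ is adjacent to vertex $q$ of $V_{i+1}$, give both the \emph{port label} $(i\bmod3,p,q)$. This is unambiguous by \textbf{(C1)}. The \emph{type} $\sigma$ of layer $i$ consists of $i\bmod3$, the numbered graph on $V_i$, and the assignment of labels to its ports. Give the inner vertex numbered $p$ the \emph{inner label} $(\sigma,p)$. Labels within a layer are distinct, and \textbf{(ii)} holds.

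The vertices of $F$ are the finitely many possible labels. No two port labels are adjacent. An inner label $(\sigma,p)$ is adjacent to the labels of its neighbors in a layer of type $\sigma$, and to all labels that do not occur in such a layer. This relation is symmetric and satisfies \textbf{(iii)}. It satisfies \textbf{(i)} by \textbf{(C2)}.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:embedding}}]
Let $F'$ be the disjoint union of four copies of $F$. Let $U$ be the vector space over $\mathbb F_2$ with basis $\{e_\alpha:\alpha\in V(F')\}$, and put
\[
\Lambda=U\setminus\big(\{0\}\cup\{e_\alpha+e_\beta:\ \alpha\ne\beta\text{ are not adjacent in }F'\}\big).
\]
Let $\Gamma$ be the graph on $U$ in which $u\sim u'$ when $u+u'\in\Lambda$. It is connected, and the basis vectors induce a copy of $F'$.

If $u$ is not a basis vector, then $u$ can fail to be adjacent to $e_\alpha$ only when $u$ is a sum of three distinct basis vectors, one of which is $e_\alpha$. So $u$ is adjacent to all but at most three basis vectors. In particular, it is adjacent to one of the four copies of each vertex of $F$.

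Call a vertex $(i,e_\alpha)$ of $[n]\times\Gamma$ \emph{live} if $\alpha$ is a copy of a label in $\lambda(V_i)$, and call all other vertices \emph{idle}. By Proposition \ref{prop:labels} \textbf{(i)} and \textbf{(ii)}, the live vertices induce four disjoint copies of the chain. Every idle vertex $(i,u)$ is adjacent to a copy of each inner vertex of $V_i$. This follows from Proposition \ref{prop:labels} \textbf{(iii)} if $u$ is a basis vector, and from the previous paragraph otherwise.

Give each copy of the chain its initial coloring, and give the idle vertices phase $1$. Suppose that at some time $t<\tau$ the copies agree with the chain and the idle vertices have phase $1$. No idle vertex blinks, so the copies take the same step as the chain. Every layer contains a blinking inner vertex, so every idle vertex is pulled and keeps phase $1$. By induction, this description is valid for all finite $t\le\tau$. For $t<\tau$ both phases $0$ and $1$ occur, so the coloring is not constant. If $\tau<\infty$, then all phases lie in $[1,m]$ at time $\tau$, and the trajectory synchronizes by Lemma \ref{lem:width}.

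Finally, let $d_0=|\Lambda|+1$. For $d\ge d_0$, list all elements of $\Lambda$ as $u_2,\dots,u_d$, with repetitions allowed. Every vertex of $B$ has a neighbor in each coordinate direction, so
\[
(x_1,\dots,x_d)\longmapsto\Big(x_1,\ \sum_{j=2}^d x_ju_j\Big)
\]
is a fold of $B$ onto $[n]\times\Gamma$. Pulling back the trajectory by Lemma \ref{lem:fold} gives \textbf{(i)} and \textbf{(ii)}. Since $\Gamma$ is fixed, the initial coloring is computable in time polynomial in $|B|$.
\end{proof}

\end{document}
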